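# A short proof of the Bartoli–Zini–Zullo theorem on exceptional MRD codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoli, Zini and Zullo proved, under some restrictions, that exceptional linear MRD codes of index zero are generalized Gabidulin codes, and that those of positive index contain an exceptional scattered polynomial. We give a short proof whose only non-elementary ingredient is the Lang–Weil estimate. An Eisenstein-type argument shows that the Moore determinant of the code is divisible by its leading coefficient, and the theorem follows from this divisibility. The proof works for every $q$. It also proves the authors' conjecture that the positive-index case of their theorem does not occur in dimension at least three.

## 1. Introduction

Let $F=\mathbb F_{q^n}$, with algebraic closure $\overline F$. A *$q$-polynomial* is a polynomial $\sum_i a_ix^{q^i}$. It is *separable* if $a_0\ne0$. Polynomials are never reduced modulo $x^{q^n}-x$, and degree and divisibility have their ordinary meanings.

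A *code* is a finite-dimensional $F$-space $C$ of $q$-polynomials over $F$. Let $k\geq 1$ be its dimension and $\deg C$ the largest degree of its members. Let $E$ be a finite extension of $F$ with $|E|>\deg C$; this forces $[E:\mathbb F_q]\ge k$. The code is *MRD over $E$* if every nonzero member of its $E$-span has at most $q^{k-1}$ roots in $E$. It is *exceptional* if it is MRD over infinitely many $E$.

A $q$-polynomial $f$ is *exceptional scattered of index $t$* if $\langle x^{q^t},f\rangle$ is a two-dimensional exceptional code. The *generalized Gabidulin codes* are
$$\mathcal G_{k,s}=\langle x,x^{q^s},\dots,x^{q^{(k-1)s}}\rangle,\qquad \gcd(s,n)=1 .$$

### Previous results

The following is the Main Theorem of [7].

**Theorem (Bartoli–Zini–Zullo).** *Let $C$ be an exceptional MRD code of dimension $k$, with $\deg C<q^n$, that contains a separable polynomial $f$ and a monomial. If $k>3$, assume $q>5$. Let $t$ be the least integer with $x^{q^t}\in C$.*

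1. *Suppose $t=0$ and $C=\langle x,g_2,\dots,g_k\rangle$, where $\deg g_2<\dots<\deg g_k$ and $(q,\log_q\deg g_2)\notin\{(2,2),(2,4),(3,2),(4,2),(5,2)\}$. Then $C$ is a generalized Gabidulin code.*
2. *Suppose $t>0$ and $C=\langle x^{q^t},f,g_3,\dots,g_k\rangle$, where $\deg g_i>\max\{q^t,\deg f\}$ for all $i\geq 3$. Then $f$ is exceptional scattered of index $t$.*

The proof in [7] rests on two earlier classifications. One is that of exceptional scattered polynomials of index $0$, by Bartoli–Zhou [5] and Bartoli–Montanucci [4]. The other is that of exceptional codes spanned by monomials, by Bartoli–Zhou [6]. The proof then analyses the singular points of a further curve, bounds intersection multiplicities, and runs an induction through tangent cones. I know of no other proof. For $k=2$ there is also a Galois-theoretic approach [3, 9], which uses the classification of transitive linear groups.

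In [7, Section 6] it is conjectured that the codes in part 2 do not exist when $k\ge3$. Bartoli and Ghiandoni [2] proved this for $k=3$ and $f=x+\delta x^{q^{2t}}$, outside a finite list of pairs $(t,q)$.

### What is new

We prove the following stronger statement directly.

**Theorem 1.** *Let $q$ be any prime power and let $C$ be an exceptional code of dimension $k$.*

*(a) If $C$ contains a monomial and a separable polynomial of degree less than $\deg C$, then $x\in C$.*

*(b) If $x\in C$, then $C$ is a generalized Gabidulin code.*

**Theorem 1 implies the Bartoli–Zini–Zullo theorem.** Part 1 follows from (b), with no restriction on $q$ or $g_2$. For $k=2$, part 2 is the definition of an exceptional scattered polynomial. For $k\ge3$, its hypotheses give $\deg f<\deg C$, so $x\in C$ by (a), contrary to $t>0$. This proves part 2 and also the conjecture.

The proof of Theorem 1 occupies Sections 2–4. It uses no singular points, intersection numbers or group classifications. The two earlier classifications are not assumed; they follow from (b). The only non-elementary result used is the following.

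**Lang–Weil estimate [11].** *If $G\in F[x_1,\dots,x_k]$ is absolutely irreducible, then, as $E$ runs over the finite extensions of $F$, it has $|E|^{k-1}+O(|E|^{k-3/2})$ zeros in $E^k$.*

Section 5 is not needed for Theorem 1. It removes the assumption that $C$ contains a monomial, and it gives an explicit bound on $n$ that covers the ranges in [7].

The determinant criterion below, and the plan of contradicting it with an absolutely irreducible factor, come from [5–8]. Lemma 3 is a variant of Eisenstein's argument. The adjoint used in Section 4 is a standard tool for rank-metric codes; see [12]. The new step is Proposition 4.

## 2. Two lemmas

For a code $C$ with basis $f_1,\dots,f_k$, put
$$D_C(x_1,\dots,x_k)=\det\big(f_j(x_i)\big)_{1\le i,j\le k}.$$
A change of basis multiplies $D_C$ by a nonzero constant. For the zero space we put $D_{\{0\}}=1$.

Some nonzero member of the $E$-span of $C$ vanishes at $a_1,\dots,a_k\in E$ exactly when $D_C(a_1,\dots,a_k)=0$. Therefore
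$$C\text{ is MRD over }E\iff D_C(a_1,\dots,a_k)\neq0\ \text{ for all $\mathbb F_q$-independent }a_1,\dots,a_k\in E. \tag{1}$$

Let $C^-$ be the subspace of members of $C$ of degree less than $\deg C$. It has dimension $k-1$.

**Lemma 2.** *The polynomial $D_C$ is nonzero. It is a $q$-polynomial in each variable, and its leading coefficient in that variable is a nonzero constant times $D_{C^-}$ in the other variables. If $C$ contains a separable polynomial, then $D_C$ is squarefree over $\overline F$.*

*Proof.* Take a basis of strictly increasing degrees and expand the determinant along a row. The first two assertions follow by induction on $k$.

For the third, take a basis in which exactly one member has a term in $x$. The other $k-1$ members have derivative zero. So $\partial D_C/\partial x_i$ is a nonzero constant times their determinant in the variables other than $x_i$. In particular, it is nonzero and does not involve $x_i$. A repeated irreducible factor of $D_C$ would involve some $x_i$ and divide $\partial D_C/\partial x_i$, which is impossible. ∎

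The next lemma uses the fact that a $q$-polynomial that loses its leading term loses at least half its degree.

**Lemma 3.** *Let $P=\sum_{i=0}^N A_iy^{q^i}$ with $A_i\in F[x_1,\dots,x_m]$, where $A_N$ is nonzero and squarefree over $\overline F$. If $A_N\nmid P$, then $P$ has an absolutely irreducible factor that is defined over $F$ and has total degree at least $2$.*

*Proof.* Some irreducible $\pi\in\overline F[x_1,\dots,x_m]$ divides $A_N$ exactly once and does not divide $P$. Factor $P$ into irreducibles over $\overline F$. Their leading coefficients in $y$ multiply to $A_N$. Hence $P=GH$, where $G$ is irreducible and $\pi$ divides the leading coefficient of $G$ but not that of $H$.

Reduce modulo $\pi$; the coefficient ring remains a domain. The polynomial $H$ keeps its degree in $y$, while $P$ becomes a nonzero polynomial of degree at most $q^{N-1}$ in $y$. Therefore
$$\deg_yH\le q^{N-1}\le q^N-q^{N-1}\le\deg_yG. \tag{2}$$
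So $G$ involves $y$. Its leading coefficient is nonconstant, so its total degree is at least $2$. Since $y\mid P$, it follows that $y\mid H$.

Any Galois conjugate $G'$ of $G$ over $F$ also divides $P$. If $G'$ were not a scalar multiple of $G$, then $yG'$ would divide $H$, contradicting (2). So once one coefficient of $G$ is scaled to $1$, the polynomial $G$ equals all its conjugates and is defined over $F$. ∎

## 3. Divisibility, and the proof of Theorem 1(a)

**Proposition 4.** *Let $C$ be an exceptional code such that $C^-$ contains a separable polynomial. Let $f_1,\dots,f_k$ be a basis of monic polynomials of strictly increasing degrees, and put $D_j=D_{\langle f_1,\dots,f_j\rangle}(x_1,\dots,x_j)$. Then:*

*(i) $D_1\mid D_2\mid\dots\mid D_k$;*

*(ii) $f_1$ divides every member of $C$;*

*(iii) $C^-$ is MRD over every field over which $C$ is MRD, and so is exceptional.*

*Proof.* (i) By Lemma 2, $D_{k-1}$ is squarefree and is the leading coefficient of $D_k$ in $x_k$. Suppose $D_{k-1}\nmid D_k$. By Lemma 3, $D_k$ has an absolutely irreducible factor $G$ over $F$ of degree at least $2$. By Lang–Weil, $G$ has $(1+o(1))|E|^{k-1}$ zeros in $E^k$.

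The $\mathbb F_q$-dependent tuples lie on the finitely many hyperplanes $\sum c_ix_i=0$ with $c_i\in\mathbb F_q$. On each of them $G$ restricts to a nonzero polynomial in $k-1$ variables, so it has only $O(|E|^{k-2})$ zeros there. Thus for every large $E$ some independent tuple is a zero of $D_k$. By (1), this contradicts exceptionality. Hence $D_{k-1}\mid D_k$.

If $D_j\mid D_{j+1}$ with $j\ge2$, then taking leading coefficients in $x_1$ gives
$$D_{j-1}(x_2,\dots,x_j)\mid D_j(x_2,\dots,x_{j+1}).$$
So (i) follows by descending induction.

(ii) Suppose $f_1$ divides $f_1,\dots,f_{j-1}$. By (i), $f_1(x_1)=D_1$ divides $D_j$. Expanding $D_j$ along its first row shows that $f_1(x_1)$ divides $f_j(x_1)\,D_{j-1}(x_2,\dots,x_j)$. The last factor is nonzero and does not involve $x_1$, so $f_1\mid f_j$.

(iii) Let $C$ be MRD over $E$. Every independent $(k-1)$-tuple in $E$ extends to an independent $k$-tuple. At this tuple $D_k$ is nonzero, and hence so is its divisor $D_{k-1}$. Now apply (1). ∎

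**Proof of Theorem 1(a).** By Proposition 4(ii), $f_1$ divides a monomial, so it is a power of $x$. It also divides a separable polynomial, so $f_1=x$. ∎

## 4. Reflection, and the proof of Theorem 1(b)

Fix $N$. For $f=\sum_{i=0}^Na_ix^{q^i}$ put
$$f^*=\sum_{i=0}^N(a_ix)^{q^{N-i}} .$$
This is the adjoint of $f$, raised to the power $q^N$. For every finite extension $E$ of $F$, the map $f\mapsto f^*$ is an additive bijection of the $q$-polynomials over $E$ of degree at most $q^N$. It sends $Ex^{q^i}$ onto $Ex^{q^{N-i}}$.

**Lemma 5.** *Let $C=W\oplus\langle g\rangle$ have degree $q^N$, where $W$ is spanned by monomials. If $C$ is MRD over $E$, then so is the code $C'=W^*\oplus\langle g^*\rangle$, which has the same dimension.*

*Proof.* Let $\operatorname{Tr}$ be the trace from $E$ to $\mathbb F_q$. For $f$ with coefficients in $E$ and $u,v\in E$, we have
$$\operatorname{Tr}\big(v\,f(u)\big)=\operatorname{Tr}\big(u^{q^N}f^*(v)\big).$$
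So the kernels of $f$ and $f^*$ in $E$ are the left and right radicals of one bilinear form, and they have the same size.

The space $W^*$ is spanned by the reflected monomials and does not contain $g^*$. Every nonzero member of the $E$-span of $C'$ is a scalar multiple of $w^*$ or of $g^*+w^*=(g+w)^*$, for some $w$ in the $E$-span of $W$. It therefore has at most $q^{k-1}$ roots in $E$. ∎

**Proof of Theorem 1(b).** We use induction on $k$. The case $k=1$ is trivial, so let $k\ge2$. Since $x\in C^-$, Proposition 4(iii) and the induction hypothesis give
$$W:=C^-=\langle x,x^{q^s},\dots,x^{q^{(k-2)s}}\rangle$$
for some $s\geq 1$. Write $C=W\oplus\langle g\rangle$, where $g$ is monic of degree $q^N$ and involves none of the monomials in $W$. By Lemma 5, $C'=W^*\oplus\langle g^*\rangle$ is exceptional.

*Step 1: $g$ is a monomial.* The code $C'$ contains $x^*=x^{q^N}$. It also contains $g^*$, which is separable because $\deg g=q^N$, and which has degree less than $q^N$ because $g$ has no term in $x$. By Theorem 1(a), $x\in C'$. Neither $x$ nor $g^*$ involves any monomial in $W^*$, so $x$ is a scalar multiple of $g^*$. Hence $g=x^{q^N}$.

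*Step 2: the exponents are equally spaced.* If $k=2$, take $s=N$. If $k\ge3$, put $r=N-(k-2)s>0$. The codes $C$ and $C'$ are spanned by the monomials $x^{q^e}$ with exponents $e$ as follows:
$$C:\ \ 0,\ s,\ \dots,\ (k-2)s,\ (k-2)s+r;\qquad\qquad C':\ \ 0,\ r,\ r+s,\ \dots,\ r+(k-2)s .$$
Proposition 4 applies to both codes. We must show that $r=s$.

If $k\ge4$, the induction hypothesis applies to $(C')^-$, whose exponents begin $0,r,r+s$. Hence $r=s$.

If $k=3$, choose $\gamma$ with $\mathbb F_q(\gamma)=\mathbb F_{q^s}$. For the code $C$ we have $D_2(1,\gamma)=\gamma^{q^s}-\gamma=0$. Since $D_2\mid D_3$, we get the polynomial identity
$$0=D_3(1,\gamma,y)=\det\begin{pmatrix}1&1&1\\ \gamma&\gamma&\gamma^{q^r}\\ y&y^{q^s}&y^{q^{s+r}}\end{pmatrix}=(\gamma-\gamma^{q^r})(y^{q^s}-y).$$
Thus $\gamma\in\mathbb F_{q^r}$, so $s\mid r$. The same argument for $C'$ gives $r\mid s$. Hence $r=s$.

*Step 3: $\gcd(s,n)=1$.* We now know that $C=\langle x,x^{q^s},\dots,x^{q^{(k-1)s}}\rangle$. If $\gcd(s,n)>1$, choose $\gamma\in(F\cap\mathbb F_{q^s})\setminus\mathbb F_q$. Then $1,\gamma$ are independent, but $D_C(1,\gamma,x_3,\dots,x_k)=0$ because the first two rows are proportional. By (1), $C$ is then MRD over no extension of $F$, a contradiction. ∎

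This completes the proof of Theorem 1, and hence of the Bartoli–Zini–Zullo theorem.

## 5. Two complements

### Codes that need not contain a monomial

**Theorem 6.** *Let $C$ be an exceptional code containing a separable polynomial of degree less than $\deg C$. Then*
$$C=\langle h,h^{q^s},\dots,h^{q^{(k-1)s}}\rangle,$$
*where $\gcd(s,n)=1$ and $h$ is a separable $q$-polynomial that permutes $F$.*

*Proof.* In Proposition 4 put $h=f_1$. It divides a separable polynomial, so it is separable. Repeated cancellation of leading terms gives $f_j=u_j\circ h+r_j$, with $q$-polynomials $u_j,r_j$ and $\deg r_j<\deg h$. Since $h$ divides both $f_j$ and $u_j\circ h$, we have $r_j=0$.

The code $U=\langle u_1,\dots,u_k\rangle$ contains $u_1=x$, and
$$D_C(x_1,\dots,x_k)=D_U\big(h(x_1),\dots,h(x_k)\big).$$
Let $C$ be MRD over $E$. By (1), $h$ has no nonzero root in $E$, so it permutes both $E$ and $F$. By (1) again, $U$ is MRD over $E$. Now apply Theorem 1(b) to $U$. ∎

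The degree hypothesis in Theorems 1(a) and 6 cannot be dropped, as the twisted Gabidulin codes $\langle x^q,\dots,x^{q^{k-1}},x+\delta x^{q^k}\rangle$ of [12] show.

### An explicit bound

Write $\deg C=q^N$. In [7], exceptionality can be replaced by the MRD property over $F$ in two ranges:

- $k=3$ and $n>4N+2$;
- $k>3$, $q>5$ and $n>\frac{13}{3}N+\log_q(13\cdot2^{10/3})$.

In both ranges $q^n\ge8q^{4N}$, so the next result covers them.

**Theorem 7.** *Theorems 1 and 6 remain true if "exceptional" is replaced by "MRD over $F$, with $q^n\ge8(\deg C)^4$".*

Here we use Weil's bound for possibly singular curves [1] in place of Lang–Weil. It implies that an absolutely irreducible polynomial of degree $\delta$ in $\mathbb F_Q[x,y]$ has at least $Q+1-(\delta-1)(\delta-2)\sqrt Q-\delta$ zeros in $\mathbb F_Q^2$.

*Proof.* Only the divisibility $D_{k-1}\mid D_k$ in Proposition 4 needs a new proof. Given this, the passages from $C$ to $C^-$, $C'$ and $U$ preserve the MRD property over $F$ and do not raise the degree, so the other arguments apply unchanged.

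Put $Q=q^n$ and $d=\deg C$, and suppose $D_{k-1}\nmid D_k$. Write the variables as $(z,x,y)$, with $z=(x_1,\dots,x_{k-2})$. Since $D_{k-1}$ is squarefree, one of its irreducible factors $\pi$ fails to divide some coefficient $B(z,x)$ of $D_k$ as a polynomial in $y$. Permuting $x_1,\dots,x_{k-1}$ changes $D_{k-1}$ and $B$ only by a sign, so we may assume that $\pi$ involves $x$. Summing distinct powers of $q$ gives $\deg D_{k-1}<d$ and $\deg B<2d$.

Consider three nonzero polynomials in $z$:

- the resultant $\operatorname{Res}_x(\pi,B)$;
- the leading coefficient of $\pi$ in $x$;
- the derivative $\partial D_{k-1}/\partial x$.

Their product has degree less than $2d^2+2d<Q$, so it is nonzero at some $a\in F^{k-2}$. (For $k=2$, the tuple $a$ is empty.)

By the proof of Lemma 2, the third polynomial is the determinant of a $(k-2)$-dimensional code. Its nonvanishing shows that the entries of $a$ are $\mathbb F_q$-independent and that $D_{k-1}(a,x)$ is separable. The first two show that $\pi(a,x)$ is nonconstant and coprime to $B(a,x)$. Hence $D_{k-1}(a,x)\nmid D_k(a,x,y)$.

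Put $b=3d/2\ge3$. The polynomial $D_k(a,x,y)$ has degree at most $d+d/q\le b$. By Lemma 3 it has an absolutely irreducible factor $G\in F[x,y]$ with $2\le\deg G\le b$.

The pairs $(x,y)\in F^2$ for which $(a,x,y)$ is dependent lie on $(q+1)q^{k-2}$ lines. This number is at most $b$, because $d\ge q^{k-1}$. By (1), all zeros of $G$ in $F^2$ lie on these lines, and each line contains at most $b$ of them. Weil's bound now gives
$$Q-b^2\sqrt Q\le b^2+b.$$
However, $\sqrt Q\ge\sqrt8\,d^2>\frac54b^2$, so $Q-b^2\sqrt Q>\frac5{16}b^4>b^2+b$. This is a contradiction. ∎
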